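\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\dt}{\det\nolimits_2}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A Short Proof of the Gaussian Bound on Resonance Widths in Crossed Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider an electron in the plane, in the presence of an impurity, a constant magnetic field $B$ and a weak electric field $F$. Ferrari and Kova\v r\'{\i}k showed that the resonances born from the impurity levels have widths $O(\exp(-B\tilde R/F^{2(1-\varepsilon)}))$ for every small $\varepsilon>0$. We give a short proof, which also covers $\varepsilon=0$. It consists in truncating a geometric series and applying Rouch\'e's theorem.
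\end{abstract}

\section{Introduction}

This paper concerns the resonances of the two-dimensional Hamiltonian
$$
H(F)=H_L+V-Fx
$$
for small $F>0$. Here $H_L$ is the Landau Hamiltonian with magnetic field $B>0$, and $V$ is a localised impurity potential. Away from the Landau levels the spectrum of $H(0)$ is discrete. The electric field turns these eigenvalues into resonances, and the problem is to bound their distance from the real axis.

For a point impurity, Gyger and Martin \cite{GM} computed the life-times and found them to be Gaussian in $1/F$. Ferrari and Kova\v r\'{\i}k \cite[Thms.~5.1 and 5.2]{FK} treated translation analytic potentials with Gaussian decay. They proved that an eigenvalue of multiplicity $r$ gives rise to $r$ resonances $E_j$, and that for small $F$
\begin{equation}\label{FKbound}
|\Im E_j|\le C\exp\Big(-\frac{B\tilde R}{F^{2(1-\varepsilon)}}\Big),
\end{equation}
with $\tilde R>0$ and $\varepsilon>0$ arbitrarily small. Their proof uses an auxiliary Hamiltonian with a cut-off electric field and a decoupling of the plane into five regions. The error terms are estimated one by one from the Green function bounds of \cite{FK1}. Later work on this model includes the strong magnetic field regime \cite{DP} and the semiclassical regime \cite{KY}, but we are not aware of another proof of \eqref{FKbound}.

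The proof given here needs no cut-off, auxiliary Hamiltonian or Green function. In Section~\ref{model} a change of gauge replaces $x$ by a guiding centre coordinate, which commutes with $H_L$. In Section~\ref{expansion} we expand $V(H_L-Fx-z)^{-1}$ in a geometric series. The $k$-th term has size at most $(CF)^k\sqrt{k!}$, so that stopping at an order proportional to $F^{-2}$ leaves a Gaussian small error. In Section~\ref{determinants} we form the determinant of the truncated series. It is analytic across the real axis and is unchanged by complex translations. We may therefore locate its zeros without any translation, where self-adjointness forces them to be almost real. With a translation, it approximates the determinant whose zeros are the resonances. These two observations give the theorem in Section~\ref{result}.

The ingredients are classical. Complex translations are due to Avron and Herbst \cite{AH}, and the argument for independence of the deformation parameter goes back to Aguilar and Combes \cite{AC}. The diagonalisation of $H_L-Fx$ can be found, for instance, in \cite{GM}. That the width of a resonance is invisible to all orders of perturbation theory is familiar from the ordinary Stark effect \cite{GG,He}. Truncating a divergent series near its smallest term is a standard source of exponential estimates; see in particular Nenciu \cite{Ne}. Resonances are treated as zeros of determinants in many works, for example in \cite{BBR} for magnetic operators and in \cite{Ko} for Stark operators. Our contribution is the way these ideas are combined.

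\section{The Model}\label{model}

With $p_x=-i\partial_x$ and $p_y=-i\partial_y$, the Landau Hamiltonian on $L^2(\R^2)$ is
$$
H_L=(p_x+By)^2+p_y^2 .
$$
Its spectrum consists of the Landau levels $\Lambda_n=(2n+1)B$, $n\ge0$. We assume that $V$ is real and that, for some positive $\beta_0,V_0,\nu,y_0$,
\begin{itemize}
\item[$(a)$] for each $y$, the function $V(\cdot,y)$ extends analytically to the strip $|\Im x|<\beta_0$;
\item[$(b)$] $|V(x+ib,y)|\le V_0\,e^{-\nu x^2}\chi_{[-y_0,y_0]}(y)$ for $x,y\in\R$ and $-\beta_0<b<\beta_0$.
\end{itemize}
These conditions follow from the hypotheses $(a)$ and $(b)$ of \cite{FK}, after enlarging $V_0$. For $|\Im\theta|<\beta_0$ put $V_\theta(x,y)=V(x+\theta,y)$ and
$$
H(F,\theta)=H_L-F(x+\theta)+V_\theta .
$$
For $0<b<\beta_0$, the eigenvalues $E$ of $H(F,ib)$ with $\Im E>-bF$ are called \emph{resonances}; we allow them to be real. The corresponding \emph{life-time} is $(2|\Im E|)^{-1}\in(0,\infty]$.

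Conjugation by $e^{iFy/2B}$ replaces $p_y$ by $p_y-F/2B$ and leaves $V_\theta$ unchanged. As it does not affect spectra, we assume from now on that
\begin{equation}\label{gauge}
H(F,\theta)=H_L-F(X+\theta)+V_\theta,\qquad X=x+\frac{p_y}{B}-\frac{F}{4B^2}.
\end{equation}
The advantage is that $X$ commutes with $H_L$. To see this, conjugate by $e^{iBxy}$, take the Fourier transform in $y$ with dual variable $Bq$, and put $s=x-q$. This unitary map preserves the Schwartz space $\Sch$ and transforms
\begin{equation}\label{rep}
H_L\mapsto-\partial_s^2+B^2s^2,\qquad X\mapsto q-\frac{F}{4B^2},\qquad
\frac{p_y}{B}\mapsto-s=-\frac{a+a^*}{\sqrt{2B}},
\end{equation}
where $a,a^*$ are the ladder operators of the oscillator. After expansion in Hermite functions of $s$, the operator $H_L-FX$ is multiplication by $\Lambda_n-Fq+F^2/4B^2$. It is thus essentially self-adjoint on $\Sch$, and the resolvents
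$$
R_L(z)=(H_L-z)^{-1},\qquad G_\theta(z)=(H_L-F(X+\theta)-z)^{-1}
$$
preserve $\Sch$. The second one is defined for $\Im z+F\Im\theta\neq0$, and
\begin{equation}\label{trivial}
\|G_\theta(z)\|\le|\Im z+F\Im\theta|^{-1}.
\end{equation}
All products of operators below are computed on $\Sch$ and then extended by continuity.

As in \cite[Sect.~5]{FK}, we fix an eigenvalue $E_0$ of $H(0)$ which is not a Landau level. Since $VH_L^{-1}$ is compact, see \eqref{HS} below, $E_0$ is isolated and has finite multiplicity $r$. We also fix a closed disc $\Delta$ centred at $E_0$ which contains no Landau level and no other point of $\sigma(H(0))$. The letter $C$ denotes positive constants which depend only on $B$, $V$ and $\Delta$, and $\|\cdot\|_2$ is the Hilbert--Schmidt norm. We shall show that $E_0$ gives rise to $r$ resonances with $|\Im E_j|\le e^{-c/F^2}$.

\section{Truncated resolvent expansion}\label{expansion}

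The following lemma is the only place where we use the decay of $V$.

\begin{lem}\label{moments}
There is a constant $A$ such that
$$
\|V_\theta(X+\theta)^kR_L(z)^m\|_2\le A^m\sqrt{k!}
$$
for $0<F\le1$, $|\Im\theta|<\beta_0$, $z\in\Delta$, and all integers $k\ge0$, $m\ge\max(k,1+k/2)$. The operator on the left is analytic in $\theta$ and $z$ in the Hilbert--Schmidt norm.
\end{lem}

\begin{proof}
Write $X+\theta=u+p_y/B$, where $u=x+\theta-F/4B^2$ commutes with $p_y$. Then
\begin{equation}\label{binom}
V_\theta(X+\theta)^kR_L(z)^m=\sum_{j+l=k}\binom kj
\big[V_\theta u^jH_L^{-1}\big]\,\big[H_L(p_y/B)^lR_L(z)^m\big].
\end{equation}

Consider the first bracket. The kernel of each Landau projection equals $B/2\pi$ on the diagonal, so for $f\in L^2(\R^2)$
\begin{equation}\label{HS}
\|fH_L^{-1}\|_2^2=\frac{B}{2\pi}\sum_{n\ge0}\Lambda_n^{-2}\,\|f\|_{L^2}^2=C\|f\|_{L^2}^2 .
\end{equation}
With $t=x+\Re\theta$ we have $|u|^2\le2t^2+C$, and hence
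$$
|u|^{2j}\le j!\,(2/\nu)^je^{\nu|u|^2/2}\le C^{j+1}j!\,e^{\nu t^2}.
$$
By $(b)$, $|V_\theta|^2\le V_0^2e^{-2\nu t^2}\chi_{[-y_0,y_0]}(y)$. Therefore $\|V_\theta u^jH_L^{-1}\|_2\le C^{j+1}\sqrt{j!}$. The same domination, together with $(a)$, shows that $V_\theta u^j$ is an analytic $L^2$-valued function of $\theta$.

Consider the second bracket. By \eqref{rep}, $(p_y/B)^l$ is $(-\sqrt{2B})^{-l}$ times a sum of $2^l$ words $w$ of length $l$ in $a,a^*$. Each word shifts the index of the Landau level by a fixed amount, at most $l$, so different levels have orthogonal images. On the $n$-th level its norm is at most
$$
\sqrt{(n+1)\cdots(n+l)}\le(n+1)^{l/2}\sqrt{l!}\,.
$$
Moreover $\Lambda_{n+l}\le2B(l+1)(n+1)$ and $|\Lambda_n-z|^{-1}\le C/(n+1)$. Since $m\ge1+l/2$,
$$
\|H_L\,w\,R_L(z)^m\|\le2B(l+1)\,C^m\sqrt{l!}\ \sup_{n\ge0}\,(n+1)^{1+l/2-m}=2B(l+1)\,C^m\sqrt{l!}\,.
$$
As $l\le m$, the second bracket has operator norm at most $C^m\sqrt{l!}$. It is analytic in $z$ by the resolvent identity.

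Insert both bounds in \eqref{binom}, and use $j!\,l!\le k!$, $\sum_j\binom kj=2^k$ and $k\le m$.
\end{proof}

From now on $F$ is small. We set
\begin{equation}\label{N}
N=\big\lfloor(2AF)^{-2}\big\rfloor\ge2,\qquad\eta=2^{-N},
\end{equation}
so that $\eta$ is Gaussian small in $1/F$, and we define the truncated series
$$
K_\theta(z)=\sum_{k=0}^{N-1}F^k\,V_\theta(X+\theta)^kR_L(z)^{k+1}.
$$
It is analytic for all $z\in\Delta$ and $|\Im\theta|<\beta_0$.

\begin{lem}\label{truncation}
For $z\in\Delta$ and $|\Im\theta|<\beta_0$,
\begin{equation}\label{near}
\|K_\theta(z)-V_\theta R_L(z)\|_2\le2A^2F,\qquad\|K_\theta(z)\|_2\le C.
\end{equation}
Where $\Im z+F\Im\theta\ne0$, the operator $V_\theta G_\theta(z)$ is analytic in $\theta$ and $z$ in the Hilbert--Schmidt norm, and
\begin{equation}\label{remainder}
\|V_\theta G_\theta(z)-K_\theta(z)\|_2\le\frac{\eta}{|\Im z+F\Im\theta|}.
\end{equation}
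\end{lem}

\begin{proof}
We have $AF\sqrt N\le1/2$, and $k!\le N^{k-1}$ for $1\le k<N$. By Lemma~\ref{moments}, the term of $K_\theta$ with index $k\ge1$ has norm at most $2^{1-k}A^2F$, and the term with $k=0$ has norm at most $A$. This gives \eqref{near}.

Iterating $G_\theta=R_L+F(X+\theta)R_LG_\theta$, and using that $X$ commutes with $R_L$, we find
$$
V_\theta G_\theta(z)=K_\theta(z)+F^N\big[V_\theta(X+\theta)^NR_L(z)^N\big]G_\theta(z).
$$
The remaining claims follow from Lemma~\ref{moments} and \eqref{trivial}, because $(AF)^N\sqrt{N!}\le(AF\sqrt N)^N\le\eta$.
\end{proof}

\section{Setup of the determinants}\label{determinants}

For a Hilbert--Schmidt operator $T$, let $\dt(1+T)=\det\big((1+T)e^{-T}\big)$. We use the following textbook facts \cite[Ch.~IV]{GK}, \cite[Ch.~9]{Si}. The number $\dt(1+T)$ is invariant under unitary conjugation and vanishes exactly when $1+T$ is not invertible. It is a Lipschitz function of $T$ on bounded sets, for the norm $\|\cdot\|_2$. If $T(z)$ is analytic in this norm, then $\dt(1+T(z))$ is analytic, with logarithmic derivative $-\tr[(1+T)^{-1}TT']$ away from its zeros.

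The link with eigenvalues is also well known, and we recall its proof.

\begin{lem}\label{mult}
Let $L$ be closed and $W$ bounded, and let $T(z)=W(L-z)^{-1}$ be Hilbert--Schmidt for $z\notin\sigma(L)$. Outside $\sigma(L)$, the spectrum of $L+W$ is the zero set of $f(z)=\dt(1+T(z))$. An isolated zero of order $m$ is an eigenvalue of algebraic multiplicity $m$.
\end{lem}

\begin{proof}
The first claim follows from $L+W-z=(1+T)(L-z)$. With $G=(L-z)^{-1}$ we have $T'=TG$, so
$$
f'/f=-\tr\big[G(1+T)^{-1}T^2\big]=\tr\big[(z-L-W)^{-1}+G-GT\big].
$$
Integrate over a small circle around the zero. Since $G-GT$ is analytic inside, $m$ is the trace of the Riesz projection of $L+W$.
\end{proof}

For $z\in\Delta$ and $|\Im\theta|<\beta_0$ we define
\begin{align*}
D_N(z)&=\dt(1+K_\theta(z)),\\
D(z)&=\dt(1+V_\theta G_\theta(z))\qquad\text{if }\ \Im z+F\Im\theta>0.
\end{align*}

\begin{lem}\label{indep}
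Neither $D_N(z)$ nor $D(z)$ depends on $\theta$.
\end{lem}

\begin{proof}
For fixed $z$, each determinant is an analytic function of $\theta$ in a horizontal strip. For real $t$, conjugation by the unitary translation $e^{itp_x}$ fixes $H_L$ and sends $X$ to $X+t$ and $V_\theta$ to $V_{\theta+t}$. It therefore replaces $\theta$ by $\theta+t$ in $K_\theta(z)$ and in $V_\theta G_\theta(z)$. Thus both determinants are constant on horizontal lines, and by analyticity they are constant.
\end{proof}

\section{Main result}\label{result}

We first locate the zeros of $D_N$. By Lemma~\ref{indep} this can be done at $\theta=0$, where the Hamiltonian is self-adjoint.

\begin{prop}\label{zeros}
For small $F$, the function $D_N$ has exactly $r$ zeros $\lambda_1,\dots,\lambda_r$ in $\Delta$, counted with multiplicity. They tend to $E_0$ as $F\to0$, and
\begin{equation}\label{zerobounds}
|\Im\lambda_j|\le C\sqrt\eta,\qquad\quad\prod_{j=1}^r|z-\lambda_j|\le C|D_N(z)|\quad(z\in\Delta).
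\end{equation}
\end{prop}

\begin{proof}
By \eqref{near}, $D_N(z)$ converges to $\dt(1+VR_L(z))$ uniformly on $\Delta$ as $F\to0$. By Lemma~\ref{mult}, the only zero of the limit in $\Delta$ is $E_0$, and its order is $r$. Hurwitz's theorem gives the number of the $\lambda_j$ and their convergence. Moreover $|D_N|\ge1/C$ on $\partial\Delta$. The maximum principle, applied to $\prod_j(z-\lambda_j)/D_N(z)$, yields the second inequality.

Let $\lambda\in\Delta$ be a non-real zero of $D_N$. The operator $1+VG_0(\lambda)$ has the inverse $1-V(H(F,0)-\lambda)^{-1}$, whose norm is at most $C/|\Im\lambda|$. On the other hand, $1+K_0(\lambda)$ is not invertible. The Neumann series and \eqref{remainder} therefore give
$$
1\le\frac{C}{|\Im\lambda|}\,\|VG_0(\lambda)-K_0(\lambda)\|\le\frac{C\eta}{|\Im\lambda|^2},
$$
which is the first inequality.
\end{proof}

\begin{thm}\label{main}
Let $V$ satisfy $(a)$ and $(b)$. Let $E_0$ be an eigenvalue of $H(0)$ of multiplicity $r$ which is not a Landau level, and let $\Delta$ be as in Section~\ref{model}. Then there are $c,F_0>0$ such that the following holds whenever $0<F<F_0$ and
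\begin{equation}\label{range}
F^{-1}e^{-c/F^2}<b\le\beta_0/2 .
\end{equation}
The spectrum of $H(F,ib)$ in $\{z\in\Delta:\Im z>-bF\}$ consists of exactly $r$ eigenvalues $E_1,\dots,E_r$, counted with algebraic multiplicity. They do not depend on $b$, they tend to $E_0$ as $F\to0$, and
$$
|\Im E_j|\le e^{-c/F^2}.
$$
\end{thm}

\begin{proof}
Let $\Omega=\{z\in\Delta:\Im z\ge-\beta_0F/2\}$. We evaluate both determinants at $\theta=3i\beta_0/4$, for which $\Im z+F\Im\theta\ge\beta_0F/4$ on $\Omega$. Lemma~\ref{truncation} and the Lipschitz property show that $D$ is analytic near $\Omega$ and that
$$
|D(z)-D_N(z)|\le C\eta/F\qquad(z\in\Omega).
$$
Put $\delta=\eta^{1/(2r)}$, and let $Z$ be the union of the discs $|z-\lambda_j|\le\delta$. Since $\sqrt\eta\le\delta=o(F)$, Proposition~\ref{zeros} shows that, for small $F$, the set $Z$ lies in the interior of $\Omega$ and
$$
|D_N(z)|\ge\delta^r/C=\sqrt\eta/C>|D(z)-D_N(z)|\qquad(z\in\Omega\setminus Z).
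$$
Hence $D$ has no zero in $\Omega\setminus Z$. By Rouch\'e's theorem on $\partial\Omega$, it has exactly $r$ zeros $E_1,\dots,E_r$ in $\Omega$. These lie in $Z$, so they tend to $E_0$ and
$$
|\Im E_j|\le\delta+C\sqrt\eta\le C\,2^{-N/(2r)}.
$$
Fix $0<c<\ln2/(8rA^2)$. By \eqref{N}, the right side is at most $e^{-c/F^2}$ for small $F$.

Finally, let $b$ satisfy \eqref{range}. The set $\{z\in\Delta:\Im z>-bF\}$ is contained in $\Omega$ and contains all the $E_j$. On this set $D(z)=\dt(1+V_{ib}G_{ib}(z))$ by Lemma~\ref{indep}. Lemma~\ref{mult} identifies its zeros with the eigenvalues of $H(F,ib)$, multiplicities included.
\end{proof}

In \cite{FK} the translation parameter is $b=b_0F^\alpha$ with $b_0>0$ and $\alpha>2$. The results stated there now follow at once.

\begin{cor}
Let $b=b_0F^\alpha$, and let $\varepsilon>0$ and $\tilde R>0$ be arbitrary. For small $F$, the operator $H(F,ib)$ has $r$ eigenvalues $E_j$ which tend to $E_0$ and satisfy \eqref{FKbound} with $C=1$. Their life-times are at least $\frac12e^{c/F^2}$.
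\end{cor}

\begin{proof}
This $b$ satisfies \eqref{range} for small $F$, and $c/F^2\ge B\tilde R/F^{2(1-\varepsilon)}$ as soon as $F^{2\varepsilon}\le c/(B\tilde R)$.
\end{proof}

\subsubsection*{Conclusion}

Theorem~\ref{main} contains Theorems~5.1 and 5.2 of \cite{FK} and removes the loss $\varepsilon$. The power $F^{-2}$ is the one found in \cite{GM} for a point impurity. We have not optimised $c$, and the argument gives no lower bound on the widths.

The proof also shows how the decay of $V$ enters, a question discussed in \cite{FK}. Suppose that $e^{-\nu x^2}$ in $(b)$ is replaced by $e^{-\nu|x|^\kappa}$ with $0<\kappa\le2$. Then $\|V_\theta u^j\|_{L^2}\le C^{j+1}(j!)^{1/\kappa}$, so Lemma~\ref{moments} holds with $(k!)^{1/\kappa}$ in place of $\sqrt{k!}$. With $N=\lfloor(2AF)^{-\kappa}\rfloor$ the rest of the proof is unchanged, and Theorem~\ref{main} holds with $e^{-c/F^\kappa}$ in place of $e^{-c/F^2}$.

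\begin{thebibliography}{99}

\bibitem{AC} J.~Aguilar and J.~M.~Combes, A class of analytic perturbations for one-body Schr\"odinger Hamiltonians, \emph{Commun. Math. Phys.} \textbf{22} (1971), 269--279.

\bibitem{AH} J.~E.~Avron and I.~W.~Herbst, Spectral and scattering theory of Schr\"odinger operators related to the Stark effect, \emph{Commun. Math. Phys.} \textbf{52} (1977), 239--254.

\bibitem{BBR} J.-F.~Bony, V.~Bruneau and G.~Raikov, Resonances and spectral shift function singularities for magnetic quantum Hamiltonians, arXiv:1205.3362.

\bibitem{DP} M.~Dimassi and V.~Petkov, Resonances for magnetic Stark Hamiltonians in two-dimensional case, \emph{Int. Math. Res. Not.} (2004), no.~77, 4147--4179.

\bibitem{FK} C.~Ferrari and H.~Kova\v r\'{\i}k, Resonance width in crossed electric and magnetic fields, \emph{J. Phys. A} \textbf{37} (2004), 7671--7697. Theorem numbers refer to arXiv:math-ph/0303029.

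\bibitem{FK1} C.~Ferrari and H.~Kova\v r\'{\i}k, On the exponential decay of magnetic Stark resonances, \emph{Rep. Math. Phys.} \textbf{56} (2005), 197--207.

\bibitem{GK} I.~C.~Gohberg and M.~G.~Krein, \emph{Introduction to the Theory of Linear Nonselfadjoint Operators}, Amer. Math. Soc., 1969.

\bibitem{GG} S.~Graffi and V.~Grecchi, Resonances in Stark effect and perturbation theory, \emph{Commun. Math. Phys.} \textbf{62} (1978), 83--96.

\bibitem{GM} S.~Gyger and Ph.~A.~Martin, Lifetimes of impurity states in crossed magnetic and electric fields, \emph{J. Math. Phys.} \textbf{40} (1999), 3275--3282.

\bibitem{He} I.~W.~Herbst, Dilation analyticity in constant electric field. I. The two body problem, \emph{Commun. Math. Phys.} \textbf{64} (1979), 279--298.

\bibitem{KY} K.~Kameoka and N.~Yoshida, Semiclassical shape resonances for magnetic Stark Hamiltonians, arXiv:2603.27196.

\bibitem{Ko} E.~L.~Korotyaev, Resonances for 1d Stark operators, arXiv:1703.10820.

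\bibitem{Ne} G.~Nenciu, On asymptotic perturbation theory for quantum mechanics: almost invariant subspaces and gauge invariant magnetic perturbation theory, \emph{J. Math. Phys.} \textbf{43} (2002), 1273--1298.

\bibitem{Si} B.~Simon, \emph{Trace Ideals and Their Applications}, 2nd ed., Amer. Math. Soc., 2005.

\end{thebibliography}

\end{document}
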